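\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\blk}[1]{\langle #1\rangle}

\title{\bf Fermion-monopole supersymmetry: completeness to all orders
and breaking by a magnetic background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the differential integrals of motion, of any order, for a
spin-1/2 charge in the field of a Dirac monopole superposed with an
arbitrary real-analytic magnetic background. For the pure monopole the
nonlinear $N=3/2$ supersymmetry is complete: its generators and the
angular momentum produce every integral. Any nonzero background
destroys the hidden supersymmetry at all orders. It leaves only the
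polynomials in the usual supercharge and, in the axially symmetric
case, in the angular momentum about the axis. This settles the
symmetry problem for the Pauli and Dirac equations in multi-monopole
fields.
\end{abstract}

\section{Introduction}

A free nonrelativistic fermion conserves its momentum, orbital angular
momentum and spin. A Dirac monopole destroys each of these integrals,
but the fermion-monopole (FM) system keeps the total angular momentum
and the dynamical $osp(1|2)$ supersymmetry \cite{dv}, which extends the
conformal symmetry of the scalar charge \cite{jac}. It also has the
hidden supercharge of ref.~\cite{hid}. Plyushchay completed the two
known supercharges to a nonlinear $N=3/2$ superalgebra and related it to
the free motion on a cone \cite{mp,src}. Together with the time-dependent
integrals, these operators form a nonlinear version of
$osp(2|2)\oplus su(2)$ \cite{lp}. Further hidden integrals are known
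when a tuned potential $\nu^2/2r^2$ is added \cite{pw,ipw,mv}.
The systematic searches known to us cover first order operators in an
arbitrary field \cite{tan,kwk} and integrals at most quadratic in the
momenta \cite{nhv,msw}. They leave open whether the FM system has new
integrals of higher order, and whether a deformed field can keep a
hidden supercharge at the price of raising its order.

Here we answer both questions. We put $\hbar$ and the mass equal to
one, absorb the electric charge into the field, and consider
\begin{equation}\label{field}
{\bf B}=\nu\,\frac{\bf r}{r^3}+{\bf b},\qquad
Q=\bs\cdot{\bf P},\qquad
H=\tfrac12Q^2=\tfrac12({\bf P}^2-\bs\cdot{\bf B}),
\end{equation}
where $[P_i,P_j]=i\epsilon_{ijk}B_k$ and $2\nu$ is a nonzero integer.
The background ${\bf b}$ is real, smooth and divergence-free in a ball
$r<R$. An {\it integral} is a differential operator of finite order, with
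smooth $2\times2$ matrix coefficients on $0<r<R$, which commutes with
$H$. No growth or boundary condition is imposed at $r=0$. A {\it hidden
supercharge} is a nonzero operator of this kind which anticommutes with
$Q$. With ${\bf P}_0$ denoting ${\bf P}$ at ${\bf b}=0$, we put
\[
{\bf n}={\bf r}/r,\qquad {\bf L}={\bf r}\times{\bf P}_0,\qquad
{\bf J}={\bf L}-\nu{\bf n}+\tfrac12\bs,\qquad K=\bs\cdot{\bf L}+1 .
\]
At ${\bf b}=0$ the three supercharges of ref.~\cite{src} are $Q$, $K$ and
$-iQK$, divided by $\sqrt2$. We prove the following.

\medskip\noindent
{\bf (I)} {\it For ${\bf b}=0$, every integral has a unique representation
as a finite sum
\begin{equation}\label{res1}
S=\sum_{m\ge0}\bigl(u_m({\bf J})+K\,u'_m({\bf J})\bigr)Q^m,
\end{equation}
where $u_m$ and $u'_m$ belong to the enveloping algebra of $su(2)$.}

\medskip\noindent
{\bf (II)} {\it Let ${\bf b}\neq0$ be real-analytic. If ${\bf b}$ is
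invariant under rotations about an axis through the monopole, taken as
the third axis, the integrals are exactly the polynomials in $Q$ and
$J_3$. Otherwise they are exactly the polynomials in $Q$. If ${\bf b}$
is only smooth, but its Taylor series at the monopole is nonzero, there
is still no hidden supercharge of any order.}

\medskip
Classifications of this kind are familiar for free equations, notably
from Eastwood's work on the Laplacian \cite{east}. Our main tool is an
operator version of the stationary zero curvature equation of
ref.~\cite{akns}. The idea that commuting operators require integer
differences of the exponents at a singular point is known from the
one-dimensional theory, see ref.~\cite{dg}.

\section{Radial form of the FM system}

We use a gauge in which ${\bf r}\cdot{\bf P}_0=-ir\partial_r$, and take
\[
{\bf P}={\bf P}_0-{\bf a},\qquad
{\bf a}({\bf r})=\int_0^1 t\,{\bf b}(t{\bf r})\times{\bf r}\,dt,
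\]
so that ${\bf r}\cdot{\bf a}=0$. The operators $K$ and
$\Gamma=\bs\cdot{\bf n}$ commute with ${\bf J}$ and obey the standard
relations \cite{kyg,hmv}
\begin{equation}\label{kg}
\Gamma^2=1,\qquad \Gamma K=-K\Gamma,\qquad K^2={\bf J}^2-\nu^2+\tfrac14 .
\end{equation}
Since $(\bs\cdot{\bf r})Q={\bf r}\cdot{\bf P}+i\bs\cdot({\bf r}\times{\bf P})$,
the similarity transformation $\psi\to r\psi$ gives
\begin{equation}\label{qrad}
Q=-i\Gamma\Bigl(\partial_r-\frac{\cK(r)}{r}\Bigr),\qquad
\cK(r)=K-\bs\cdot({\bf r}\times{\bf a}),
\end{equation}
and $\cK(r)$ anticommutes with $\Gamma$. Its Taylor series is
\[
\cK(r)\sim K+\sum_{d\ge2}r^dW_d,\qquad W_d=\bs\cdot{\bf v}_d({\bf n}).
\]
Here $-d\,{\bf v}_d$ is the tangential part, on the unit sphere, of the
Taylor term ${\bf b}_{d-2}$ of degree $d-2$. A nonzero radial field
homogeneous of nonnegative degree is never divergence-free, so
${\bf v}_d$ determines ${\bf b}_{d-2}$. Thus $W_d=0$ only if
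${\bf b}_{d-2}=0$, and $[J_3,W_d]=0$ only if ${\bf b}_{d-2}$ is axially
symmetric.

Expand ${\bf v}_d$ in the fields ${\bf n}\times\nabla f_l$ and $\nabla f_l$,
where $f_l$ is a real spherical harmonic of degree $l\ge1$. A polynomial
vector field of degree $d-2$ contains only spins $l\le d-1$. Because
${\bf v}_d(-{\bf n})=(-1)^d{\bf v}_d({\bf n})$, only the first type occurs
for even $d+l$, and only the second for odd $d+l$. Using
$i[K,f]=\bs\cdot({\bf n}\times\nabla f)$ and
$i\Gamma\, i[K,f]=\bs\cdot\nabla f$, we get
\begin{equation}\label{wd}
W_d=\sum_{l=1}^{d-1}(i\Gamma)^{d+l}\,i[K,f_{d,l}]
\end{equation}
with real harmonics $f_{d,l}$. The largest $l$ present in such a sum
will be called its {\it spin}.

\section{Angular operators and the conical defect}

An {\it angular operator} is a differential operator acting on monopole
spinors over the unit sphere. These spinors decompose into
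finite-dimensional eigenspaces $\cH_j$ of ${\bf J}^2$, with
$j=|\nu|-\frac12,|\nu|+\frac12,\ldots$. For $j\ge|\nu|+\frac12$, each
eigenspace of $\Gamma$ contains the spin $j$ representation $V_j$
exactly once \cite{kyg}. Thus $\cH_j=V_j\otimes\mathbb{C}^2$, and the
eigenvalues of $K$ on it are $\pm\mu_j$, where
\[
\mu_j=\sqrt{h_j^2-\nu^2},\qquad h_j=j+\tfrac12 .
\]
The ratio $\mu_j/h_j$ is the quantum counterpart of the parameter
$\sqrt{1-\nu^2J^{-2}}$ of the cone in ref.~\cite{src}. The defect
$h_j-\mu_j=\nu^2/(h_j+\mu_j)$ is positive and strictly decreases to
zero. Therefore
\begin{equation}\label{defect}
\mu_{j'}-\mu_j\notin\mathbb{Z}\qquad\text{for distinct large } j,\ j'.
\end{equation}

We realize $V_j$ as the forms of degree $2j$ in $\xi_1,\xi_2$, so that
${\bf J}$ acts by vector fields and
$J_3=\frac12(\xi_1\partial_1-\xi_2\partial_2)$. A nonzero differential
operator in $\xi$ with polynomial coefficients is nonzero on $V_j$ for
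all large $j$. Indeed, if its order is $q$, it sends
$(c\cdot\xi)^{2j}$ to $(c\cdot\xi)^{2j-q}$ times a polynomial in $j$.
If this polynomial had infinitely many zeros for every $c$, the operator
would annihilate all forms.

We need three properties of an angular operator $X$.

\smallskip
(a) {\it If $[K,X]=sX$ with an integer $s\ne0$, then $X=0$.}
Such an operator shifts the eigenvalues of $K$ by $s$. By
(\ref{defect}) it annihilates all but finitely many eigenspaces, and so
has finite rank. A nonzero differential operator has infinite rank.

\smallskip
(b) {\it If $[K,X]=0$ and $X=[K,X']$, then $X=0$.}
The first relation makes $X$ block diagonal with respect to the
eigenspaces of $K$, and the second makes its diagonal blocks vanish.

\smallskip
(c) {\it If $[K,X]=0$, then $X=u({\bf J})+Ku'({\bf J})$ with unique $u$
and $u'$.}
The principal symbol of $X$ commutes with $\bs\cdot{\bf L}$, where now
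${\bf L}={\bf n}\times{\bf p}$. As the two tangential components of
${\bf L}$ are coprime, the symbol is $\alpha+\beta\,\bs\cdot{\bf L}$ with
scalar $\alpha$ and $\beta$ polynomial in ${\bf p}$. The traces of the
leading symbols of $[K^2,X]=0$ and $[K^2,KX]=0$ give the Poisson
brackets $\{{\bf L}^2,\alpha\}=\{{\bf L}^2,\beta\}=0$. Every integral of
the geodesic flow on the round sphere which is polynomial in ${\bf p}$
is a polynomial in ${\bf L}$ \cite{tho}. Subtracting
$\alpha({\bf J})+K\beta({\bf J})$ from $X$ lowers the order, and we
conclude by induction. The representation is unique because the first
term commutes with $\Gamma$, the second anticommutes with it, and $K$ is
invertible on $\cH_j$ for large $j$.

\section{Integrals as power series}

Let us first control an integral near the monopole. Write
$S=\sum_{m\le N}s_m({\bf r},{\bf P})$, where $s_m$ is homogeneous of
degree $m$ and symmetrized in the momenta, and its gauge-invariant
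coefficients stand on the left. The terms of order $m+1$ in $[H,S]=0$
read
\[
Ts_m=F_m,\qquad T=p_i\,\partial/\partial r_i .
\]
Here $F_N=0$, and $F_m$ is linear in $s_{m+1},\ldots,s_N$ and their
derivatives, with coefficients polynomial in ${\bf B}$ and its
derivatives. From $[T,\partial/\partial p_i]=-\partial/\partial r_i$ it
follows that
\[
(\ad T)^{m+1}\frac{\partial^{m+1}}{\partial p_{i_0}\cdots\partial p_{i_m}}
=(-1)^{m+1}(m+1)!\,
\frac{\partial^{m+1}}{\partial r_{i_0}\cdots\partial r_{i_m}} .
\]
Apply this to $s_m$. The term on the left in which the momentum
derivatives act first vanishes, and all the others contain $Ts_m$.
Hence all spatial derivatives of $s_m$ of order $m+1$ are linear
combinations of derivatives of $F_m$. This is the classical finite type
property of the Killing equation. In particular, $s_N$ is a polynomial.

Let $\cA$ be the ring of finite sums of the functions
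$r^s(\ln r)^lf(r,{\bf n})$, with integers $s$ and $l\ge0$, and with $f$
smooth on $[0,R)\times S^2$. It contains the components of ${\bf B}$ and
is closed under differentiation. Integration along rays shows that a
function lies in $\cA$ if its gradient does. By descending induction on
$m$, all the coefficients of $S$ lie in $\cA$.

Now suppose that $QS=\varepsilon SQ$ with $\varepsilon=\pm1$. By
(\ref{qrad}), we can write $S$ uniquely as $\sum_mM_m(r)Q^m$, where the
$M_m(r)$ are angular operators. For any such operator
\[
QM_m=-i\Gamma\bigl(\partial_rM_m-r^{-1}[\cK,M_m]\bigr)+\Gamma M_m\Gamma Q .
\]
Hence the polynomial $M(r,k)=\sum_mk^mM_m(r)$ satisfies
\begin{equation}\label{lax}
\cL M=[\cK(r)-K,M],\qquad
\cL M\equiv r\partial_rM-[K,M]-ikr(\varepsilon\Gamma M-M\Gamma).
\end{equation}
It has an asymptotic expansion $\sum_sr^sM^{(s)}$, where the integer $s$
is bounded below and $M^{(s)}$ is polynomial in $\ln r$. Equation
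(\ref{lax}) expresses $(s+\partial/\partial\ln r-\ad K)M^{(s)}$ through
the terms with smaller $s$. Look at the highest power of $\ln r$ and
increase $s$ step by step. Property (a) gives $M^{(s)}=0$ for $s<0$,
property (b) excludes logarithms at $s=0$, and (a) excludes them at
$s>0$.

Therefore the expansion of $M$ is {\it a formal power series in $r$ of
bounded degree in $k$}. This series determines $S$: if it vanishes, the
polynomial $s_N$ vanishes to infinite order at the origin, and so
$S=0$. From now on $M$ denotes the series.

Give the monomial $k^mr^s$ the {\it weight} $m-s$. The weights in $M$
are bounded above, and $\cL$ preserves them. Each homogeneous component
is a finite sum
\[
\Phi=k^w\sum_{t\ge0}(kr)^t\Phi_t .
\]
Split every angular operator as $Z=Z^++Z^-$, where
$\varepsilon\Gamma Z^\pm=\pm Z^\pm\Gamma$. The maps $\ad K$ and
$\ad W_d$ interchange the two types. An equation
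$\cL\Phi=k^w\sum_t(kr)^tZ_t$ with sources $Z_t=Z_t^-$ then becomes
\begin{equation}\label{rec}
t\Phi_t^+=[K,\Phi_t^-],\qquad
t\Phi_t^--[K,\Phi_t^+]=2i\varepsilon\Gamma\Phi^-_{t-1}+Z_t,
\end{equation}
with $\Phi_{-1}=0$. Suppose that there are no sources, and let $\Phi_t$
be the last nonzero coefficient. The second equation at $t+1$ gives
$\Phi_t^-=0$. The equations at $t$ then give $t=0$ and $[K,\Phi_0]=0$.
By (c), the homogeneous solutions of $\cL\Phi=0$ are
\begin{equation}\label{hom}
\Phi=k^wX,\qquad
X=u({\bf J})\ \ \text{for }\varepsilon=+1,\qquad
X=Ku({\bf J})\ \ \text{for }\varepsilon=-1 .
\end{equation}

\section{Completeness of the $N=3/2$ supersymmetry}

For ${\bf b}=0$ each homogeneous component of $M$ is annihilated by
$\cL$. So $M=\sum_{w\ge0}k^wX_w$ is a finite sum of the terms
(\ref{hom}). The operator $\sum_wX_wQ^w$ has the same $\varepsilon$ and
the same series as $S$, and therefore equals $S$.

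Let now $S$ be any integral. The operators $S_\pm=SQ\pm QS$ satisfy
$QS_\pm=\pm S_\pm Q$, and
\begin{equation}\label{split}
2SQ=S_++S_- .
\end{equation}
The right-hand side has the form (\ref{res1}). The expansion in powers
of $Q$ is unique, and the left-hand side has no $Q^0$ term. Hence $S$
itself has the form (\ref{res1}), and its uniqueness follows from (c).
This proves (I): {\it the integrals form a free module over the
polynomials in $H$ and ${\bf J}$, whose basis consists of the unit
operator and the three supercharges}.

The result extends to integrals which depend polynomially on time.
Their initial values form the algebra $\mathcal N$ of differential
operators annihilated by some power of $\ad H$. It is a module over the
conformal $sl(2)$, with $e=\ad H$, $f\propto\ad r^2$ and $h=[e,f]$, and
both $e$ and $f$ are locally nilpotent on it. If $eS=0$ and $f^nS=0$,
then
\[
0=e^nf^nS=n!\,h(h-1)\cdots(h-n+1)S .
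\]
So $h$ is locally finite on $\ker e$. It is then locally finite on
every $\ker e^n$, since $e^{n-1}$ embeds $\ker e^n/\ker e^{n-1}$ into
$\ker e$ and shifts $h$ by a constant. Thus $\mathcal N$ is a sum of
finite-dimensional modules, and is spanned by the spaces $f^n\ker e$.
The space $\ker e$ is given by (\ref{res1}), while
$r^2=(\bs\cdot{\bf r})^2$ and $[Q,\bs\cdot{\bf r}]=-i(2K+1)$. We
conclude that {\it every integral polynomial in time is a polynomial in
$Q$, $\bs\cdot{\bf r}-tQ$ and ${\bf J}$}. The generators of
refs.~\cite{dv,lp} therefore exhaust the dynamical symmetry of this
type.

\section{The background as an obstruction}

To treat ${\bf b}\ne0$ we look at the matrix elements which raise $j$.
Fix a shift $\ell\ge1$, and let $\blk{Z}$ be the block
$\cH_j\to\cH_{j+\ell}$ of an angular operator $Z$. We always take $j$
large, and write $\mu=\mu_j$, $\mu'=\mu_{j+\ell}$. Let $K_j$ be the
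$2\times2$ matrix by which $K$ acts on the second factor of
$V_j\otimes\mathbb{C}^2$. Define $CZ=K_{j+\ell}ZK_j$ on blocks, and let
$\Gamma$ act by left multiplication. Then $C^2=\mu^2\mu'^2$ and
$C\Gamma=-\Gamma C$. Put
\[
\Delta_t=t-t^{-1}(\ad K)^2=t^{-1}(t^2-\mu^2-\mu'^2+2C),\qquad t\ge1 .
\]
The eigenvalues of $t\Delta_t$ are $t^2-(\mu'\mp\mu)^2$. By
(\ref{defect}), $\Delta_t$ is invertible for fixed $t$ and large $j$.

Consider (\ref{rec}) with sources only at $t=d\ge1$ and at $t=d'=d+g$,
where $g\ge1$. At $t=0$ it gives $[K,\Phi_0]=0$, and so
$\blk{\Phi_0}=0$. For $t\ge1$, elimination of $\Phi_t^+$ gives
\[
\Delta_t\blk{\Phi_t^-}=2i\varepsilon\Gamma\blk{\Phi_{t-1}^-}+\blk{Z_t}.
\]
Going up from $t=0$, we find $\blk{\Phi_t^-}=0$ for $t<d$. Going down
from large $t$, where $\Phi_t=0$, we find $\blk{\Phi_t^-}=0$ for
$t\ge d'$. The remaining equations require
\begin{equation}\label{obs}
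\blk{Z_d}=-(2i\varepsilon)^{-g}\,
\Delta_d\Gamma\,\Delta_{d+1}\Gamma\cdots\Delta_{d'-1}\Gamma\,\blk{Z_{d'}} .
\end{equation}
In particular, {\it if there is a single source, its blocks vanish for
every $\ell\geq1$ and large $j$}.

Next we compute the blocks of $W_d$. Let $n_+=n_1+in_2$, and normalize
the highest weight states with $\Gamma=\pm1$ by
$\chi^\pm_{j+1}=n_+\chi_j^\pm$. Identify each of $\chi_j^\pm$ with
$\xi_1^{2j}$. Identify the harmonics of degree $\ell$ with the forms of
degree $2\ell$ by $n_+^\ell\leftrightarrow\xi_1^{2\ell}$. If a harmonic
$f$ corresponds to the form $Y$, then $\blk{f}$ is multiplication by
$Y$. Indeed, an equivariant map $V_\ell\otimes V_j\to V_{j+\ell}$ is
unique up to a factor, and this factor equals one on the highest weight
states.

Let $\tau_i$ be the Pauli matrices on the factor $\mathbb{C}^2$, with
$\Gamma=\tau_3$. The matrix $K_j$ is off-diagonal. Since $K$ has first
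order, $[[K,n_+],n_+]=0$, which gives $K_{j+2}-2K_{j+1}+K_j=0$. The two
entries of $K_j$ are therefore linear in $j$, and their product is
$h_j^2-\nu^2$. After a common rescaling of all the $\chi_j^-$,
\[
K_j=\begin{pmatrix}0&h_j+\tilde\nu\\ h_j-\tilde\nu&0\end{pmatrix},
\qquad \tilde\nu=\pm\nu .
\]
Hence $\blk{[K,f]}=\ell\,\tau_1Y$. Harmonics of degree below $\ell$ do
not contribute to the block. So, if the spin of $W_d$ is at most $\ell$
and $Y$ is the form of $f_{d,\ell}$, Eq.~(\ref{wd}) gives
\begin{equation}\label{top}
\blk{W_d}=c\,\tau Y,\qquad \tau=\Gamma^{d+\ell}\tau_1,
\end{equation}
with a constant $c\ne0$. We also find
\[
C\tau_1=\begin{pmatrix}0&\gamma_+\\ \gamma_-&0\end{pmatrix},\qquad
\gamma_\pm=(h_j\pm\tilde\nu)(h_{j+\ell}\pm\tilde\nu).
\]
As $\gamma_+-\gamma_-=2\tilde\nu(h_j+h_{j+\ell})\ne0$, we obtain a
fourth property.

\smallskip
(d) {\it Neither $\tau_1$ nor $\Gamma\tau_1$ is an eigenvector of $C$.}

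\smallskip
It remains to find the operators which commute with $Y$.

\smallskip
(e) {\it Let $Y\ne0$ be the form of a real harmonic of degree
$\ell\ge1$, and let $[Y,u({\bf J})]=0$ with nonconstant $u$. Then
$Y\propto(\xi_1\xi_2)^\ell$ for a suitable choice of the third axis, and
$u$ is a polynomial in $J_3$.}

\smallskip
To see this, let $q\ge1$ be the degree of $u$. The symbols of the $J_i$
as operators in $\xi$ are algebraically independent. So the principal
symbol $x(\xi,\pi)$ of $u$ has degree $q$ both in $\xi$ and in the
conjugate momenta $\pi$. With $Y_a=\partial Y/\partial\xi_a$, it
satisfies $Y_1\,\partial x/\partial\pi_1+Y_2\,\partial x/\partial\pi_2=0$.
Hence
\[
x=y(\xi)\,\lambda^q,\qquad
\lambda=\frac{Y_2\pi_1-Y_1\pi_2}{\gcd(Y_1,Y_2)},
\]
and $y$ is a polynomial by the Gauss lemma. If $Y$ has $\rho$ distinct
roots on the projective line, then $\lambda$ has degree $\rho-1$ in
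$\xi$. Comparison of degrees gives $\rho\le2$. The roots of a real
harmonic occur in antipodal pairs of equal multiplicity, so a rotation
brings $Y$ to a multiple of $(\xi_1\xi_2)^\ell$. Then
$x\propto(\xi_1\pi_1-\xi_2\pi_2)^q$. Subtracting a multiple of $J_3^q$
from $u$ and repeating the argument proves (e).

\section{Breaking of the hidden supersymmetry}

Suppose that the Taylor series of ${\bf b}$ is nonzero. Let $W_d$ be the
first nonzero term, $\ell<d$ its spin, and $Y$ the form of $f_{d,\ell}$.
Let $M\neq0$ be a series of bounded degree in $k$ satisfying
\begin{equation}\label{laxw}
\cL M=\sum_{e\ge d}r^e[W_e,M],
\end{equation}
and let $w$ be its highest weight. The right-hand side has weights at
most $w-d$. So the top component of $M$ is $k^wX$, with $w\geq 0$ and
$X\neq0$ as in (\ref{hom}). At weight $w-d$ there is the single source
$k^wr^d[W_d,X]$. By (\ref{obs}),
\begin{equation}\label{first}
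\blk{[W_d,X]}=0\qquad\text{for large } j .
\end{equation}

Take first $\varepsilon=-1$, so that $X=Ku$ with $u\neq0$. By
(\ref{top}), Eq.~(\ref{first}) reads
\[
(\tau K_j)\otimes Yu=(K_{j+\ell}\tau)\otimes uY .
\]
Since $Yu\ne0$ on $V_j$, the matrices $\tau K_j$ and $K_{j+\ell}\tau$ are
proportional. Multiplying them on the right by $K_j$, we find that
$\tau$ is an eigenvector of $C$, contrary to (d). Therefore {\it no
hidden supercharge of any order exists}.

Take now $\varepsilon=+1$, so that $X=u$. Equation (\ref{first}) gives
$[Y,u]=0$. By (e), either $u$ is a constant, or
$Y\propto(\xi_1\xi_2)^\ell$ and $u=\varphi(J_3)$ with a nonconstant
polynomial $\varphi$. In the second case the third axis is fixed by $Y$.
We shall show that all the $W_e$ then commute with $J_3$.

Assume the contrary. Let $d'\ge d$ be the first index for which
$W'=[J_3,W_{d'}]\ne0$. The operator $W'$ has the form (\ref{wd}), with
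the harmonics $[J_3,f_{d',l}]$. Let $\ell'$ be its spin and $Y'$ its top
form. Each monomial of $Y'$ shifts $J_3$ by some $q\ne0$, and
$\varphi(J_3+q)\ne\varphi(J_3)$. So $[Y',\varphi(J_3)]\ne0$, and
\begin{equation}\label{nonz}
\blk{[W',\varphi(J_3)]}\ne0\qquad\text{for the shift $\ell'$ and large } j .
\end{equation}
Commuting (\ref{laxw}) with $J_3$, we find that $M'=[J_3,M]$ obeys
\begin{equation}\label{laxp}
\cL M'=\sum_{e\ge d}r^e[W_e,M']+\sum_{e\ge d'}r^e\bigl[[J_3,W_e],M\bigr].
\end{equation}
Let $w'<w$ be the highest weight of $M'$, with $w'=-\infty$ if $M'=0$.
The first sum has weights at most $w'-d$. The second has the top
component $k^wr^{d'}[W',\varphi(J_3)]$, of weight $w-d'$.

If $w'-d<w-d'$, this component is the single source at its weight,
which contradicts (\ref{nonz}). So $w'-d\ge w-d'$, and both sums have
weights below $w'$. By (\ref{hom}), the top component of $M'$ is
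$k^{w'}u'({\bf J})$ with $u'\ne0$. Being a commutator with $J_3$, the
operator $u'$ has zero average over the rotations about the third axis.
It is therefore not a polynomial in $J_3$, and (e) gives
$[Y,u']\ne0$. If $w'-d>w-d'$, then $k^{w'}r^d[W_d,u']$ is a single source
with nonzero blocks, which is again impossible.

There remains the case in which the two sources have the same weight.
Then $g=d'-d=w-w'\ge1$, and (\ref{obs}) holds with
\[
Z_d=[W_d,u'],\qquad Z_{d'}=[W',\varphi(J_3)] .
\]
If $\ell'>\ell$, take the blocks with the shift $\ell'$. The left-hand
side of (\ref{obs}) vanishes, whereas the right-hand side does not, by
(\ref{nonz}) and the invertibility of the $\Delta_t$.

If $\ell'\le\ell$, take the blocks with the shift $\ell$. By (\ref{top}),
$\blk{Z_d}$ is $\tau$ tensored with a nonzero map $V_j\to V_{j+\ell}$,
and $\blk{Z_{d'}}$ is $\Gamma^g\tau$ tensored with another such map,
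possibly zero. Move all the factors $\Gamma$ in (\ref{obs}) to the
right. It follows that $\Pi(C)\tau$ is proportional to $\tau$, where
\[
\Pi(x)=\prod_{i=0}^{g-1}\bigl((d+i)^2-\mu^2-\mu'^2+2(-1)^ix\bigr).
\]
Since $C^2=\mu^2\mu'^2$, we have $\Pi(C)=\alpha+\beta C$ with
$2\mu\mu'\beta=\Pi(\mu\mu')-\Pi(-\mu\mu')$. Property (d) forces
$\beta=0$, so the ratio
\[
\frac{\Pi(\mu\mu')}{\Pi(-\mu\mu')}=
\prod_{i=0}^{g-1}
\frac{(d+i)^2-(\mu'-(-1)^i\mu)^2}{(d+i)^2-(\mu'+(-1)^i\mu)^2}
\]
must equal one for all large $j$. But $\mu'-\mu\to\ell$ and
$\mu'+\mu\to\infty$ as $j\to\infty$. For odd $g$ the ratio tends to
zero. For even $g$ it tends to
\[
\prod_{i=0,2,\ldots,g-2}\frac{(d+i)^2-\ell^2}{(d+i+1)^2-\ell^2}<1,
\]
because $\ell<d$. This last contradiction proves that all the $W_e$
commute with $J_3$.

Thus, whether or not $u$ is constant, $k^wu$ is itself a solution of
(\ref{laxw}). Subtracting it from $M$ lowers the highest weight. Since
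the highest weight of a nonzero solution is nonnegative, the process
stops. Hence $M$ is a polynomial in $k$ and $J_3$, and it contains $J_3$
only if the entire Taylor series of ${\bf b}$ is axially symmetric.

For analytic ${\bf b}$ the last condition means that ${\bf b}$ is axially
symmetric, and then $[J_3,Q]=0$. As the series determines the operator,
every $S$ commuting with $Q$ is the corresponding polynomial in $Q$ and
$J_3$. For a general integral, $S_-=0$ in (\ref{split}), so it commutes
with $Q$. This completes the proof of (II).

\section{Multi-monopole and radial fields}

Although (II) concerns a neighbourhood of one monopole, it fixes the
symmetry globally. Let ${\bf B}$ be analytic in a simply connected
domain. By Section~4, the derivatives of $s_m$ of order $m+1$ are
determined by $s_{m+1},\ldots,s_N$. So an integral given on any small
ball continues analytically, and uniquely, to the whole domain. Apply
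this to
\[
{\bf B}=\sum_a\nu_a\frac{{\bf r}-{\bf r}_a}{|{\bf r}-{\bf r}_a|^3}+{\bf B}_0,
\]
with finitely many distinct points ${\bf r}_a$, nonzero integers
$2\nu_a$ and a constant ${\bf B}_0$. Assume that there are at least two
monopoles, or one monopole and ${\bf B}_0\ne0$. {\it If all the monopoles
lie on a line, and ${\bf B}_0$ is zero or parallel to it, every local
integral is a polynomial in $Q$ and the angular momentum about this
line. Otherwise it is a polynomial in $Q$.} In particular, there are
never three algebraically independent commuting integrals. This is in
contrast with the spinless two-centre systems of ref.~\cite{kno}, which
separate because a tuned scalar potential is added.

The relativistic problem has a similar answer. Write the Dirac
Hamiltonian as $H_D=\rho_1Q+m_0\rho_3$, with mass $m_0\ne0$ and another
set of Pauli matrices $\rho_a$. An operator $S_0+\sum_a\rho_aS_a$
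commuting with $H_D$ also commutes with $H_D^2=Q^2+m_0^2$. For analytic
${\bf b}\ne0$, all its components are thus given by (II) and commute with
$Q$. The commutator with $H_D$ then gives $S_2=0$ and $m_0S_1=QS_3$, so
the operator equals $S_0+m_0^{-1}S_3H_D$. The differential integrals of
the Dirac particle are therefore generated by $H_D$, the helicity
operator $Q$ and, in the axially symmetric case, $J_3$.

Neither the presence of the monopole nor the regularity of the
background can be dropped from (II). For $\nu=0$, a uniform field along
the third axis has the well-known hidden supercharge
$i\sigma_3(\sigma_1P_1+\sigma_2P_2)$. The monopole and the uniform field
thus each have a hidden supersymmetry, while their sum has none. Next,
take any radial field
\[
{\bf B}=F({\bf n})\,\frac{\bf r}{r^3}
\]
with smooth $F$ and quantized flux. It is divergence-free for $r>0$, and
the operator $\cK=\bs\cdot({\bf r}\times{\bf P})+1$ in (\ref{qrad}) does
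not depend on $r$. Hence $Q$, $\cK$ and $-iQ\cK$ anticommute pairwise, and
their squares are $2H$, $\cK^2$ and $2H\cK^2$. This agrees with the
Killing--Yano criterion of ref.~\cite{tan}, which here reads
${\bf r}\times{\bf B}=0$. In ref.~\cite{src} only the spherically
symmetric solution of this condition was retained. We see that the
nonlinear $N=3/2$ superalgebra survives every radial deformation of the
monopole, although no nonzero analytic background preserves it.

Our results concern differential operators at the quantum level. They do
not exclude supercharges containing reflections, such as those of
ref.~\cite{ft}. They also leave open the case of a nonzero smooth
background which vanishes to infinite order at the monopole.

\begin{thebibliography}{99}

\bibitem{dv} E. D'Hoker and L. Vinet, Phys. Lett. B 137 (1984) 72.

\bibitem{jac} R. Jackiw, Ann. Phys. 129 (1980) 183.

\bibitem{hid} F. De Jonghe, A. J. Macfarlane, K. Peeters and
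J. W. van Holten, Phys. Lett. B 359 (1995) 114.

\bibitem{mp} M. S. Plyushchay, Phys. Lett. B 485 (2000) 187.

\bibitem{src} M. S. Plyushchay, {\it Free conical dynamics:
charge-monopole as a particle with spin, anyon and nonlinear
fermion-monopole supersymmetry}, Nucl. Phys. B (Proc. Suppl.) 102 (2001)
248.

\bibitem{lp} C. Leiva and M. S. Plyushchay, hep-th/0311150.

\bibitem{pw} M. S. Plyushchay and A. Wipf, arXiv:1311.2195.

\bibitem{ipw} L. Inzunza, M. S. Plyushchay and A. Wipf, arXiv:2002.04341.

\bibitem{mv} I. Marquette and L. Vinet, arXiv:2610.25408.

\bibitem{tan} M. Tanimoto, Nucl. Phys. B 442 (1995) 549, gr-qc/9501006.

\bibitem{kwk} D. Kubiz\v{n}\'ak, C. M. Warnick and P. Krtou\v{s},
arXiv:1009.2767.

\bibitem{nhv} J.-P. Ngome, P. A. Horv\'athy and J. W. van Holten,
arXiv:1003.0137.

\bibitem{msw} A. Marchesiello, L. \v{S}nobl and P. Winternitz,
arXiv:1507.04632.

\bibitem{east} M. Eastwood, Ann. of Math. 161 (2005) 1645.

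\bibitem{akns} M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur,
Stud. Appl. Math. 53 (1974) 249.

\bibitem{dg} J. J. Duistermaat and F. A. Gr\"unbaum, Commun. Math. Phys.
103 (1986) 177.

\bibitem{kyg} Y. Kazama, C. N. Yang and A. S. Goldhaber, Phys. Rev. D 15
(1977) 2287.

\bibitem{hmv} P. A. Horv\'athy, A. J. Macfarlane and J. W. van Holten,
hep-th/0006118.

\bibitem{tho} G. Thompson, J. Math. Phys. 27 (1986) 2693.

\bibitem{kno} S. Krivonos, A. Nersessian and V. Ohanyan, hep-th/0611268.

\bibitem{ft} A. M. Frydryszak and V. M. Tkachuk, quant-ph/0110049.

\end{thebibliography}

\end{document}
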